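\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
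\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Commutators from a large space of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calV$ be a linear space of $n$ by $n$ matrices over a field $\K$, with codimension at most $n-2$. De Seguins Pazzis asked whether every trace zero matrix equals $XY-YX$ for some $X$ and $Y$ in $\calV$, and he proved this for hyperplanes when $\#\K>3$. We give a positive answer over every infinite field, and over every field with more than $3$ elements when $n\geq 7$. The bound $n-2$ is optimal. Over an arbitrary field, we obtain the same conclusion for codimension at most $n-5$.
\end{abstract}

\vskip 2mm
\noindent\emph{AMS Classification:} 15A24, 15A30, 15B33

\vskip 2mm
\noindent\emph{Keywords:} commutator; trace; spaces of matrices; finite fields

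\section{Introduction}

\subsection{The problem}

Let $\K$ be a field. We write $\Mat_n(\K)$ for the algebra of $n$ by $n$ matrices over $\K$, and $\fsl_n(\K)$ for the kernel of the trace. For a subset $\calV$ of $\Mat_n(\K)$, we put
$$[\calV,\calV]:=\bigl\{[X,Y]\mid (X,Y)\in\calV^2\bigr\},\qquad\text{where } [X,Y]:=XY-YX.$$
Note that no linear span is taken. The equality $[\Mat_n(\K),\Mat_n(\K)]=\fsl_n(\K)$ is due to Shoda \cite{Shoda} in characteristic $0$ and to Albert and Muckenhoupt \cite{AM} in general. Thompson \cite{Thompson} showed that $[\fsl_n(\K),\fsl_n(\K)]=\fsl_n(\K)$ for $n\geq 3$, and Stasinski \cite{Stasinski} extended this to principal ideal rings.

If $\calV$ is a linear subspace of codimension at most $n-2$, then $[\calV,\calV]$ spans $\fsl_n(\K)$ \cite[Proposition 4]{dSPprod}. This led de Seguins Pazzis \cite{dSP} to the following question:
\begin{center}
Does $\codim\calV\leq n-2$ imply $[\calV,\calV]=\fsl_n(\K)$?
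\end{center}
No larger bound is possible: the matrices that leave a given line invariant form a subalgebra of codimension $n-1$, which does not contain $\fsl_n(\K)$. He settled the first case:

\begin{theo}[de Seguins Pazzis \cite{dSP}]\label{hyper}
If $\#\K>3$ and $n>2$, then $[\calV,\calV]=\fsl_n(\K)$ for every linear hyperplane $\calV$ of $\Mat_n(\K)$.
\end{theo}

We know of no earlier result of this kind for arbitrary subspaces of codimension $2$ or more. The dimensions of the fibres of the commutator map in characteristic $0$, and of some of their hyperplane sections, are studied in \cite{BSW,LSZ} for the purpose of counting commuting integer matrices; we do not use those results.

\subsection{Main result}

\begin{theo}\label{main}
Let $\calV$ be a linear subspace of $\Mat_n(\K)$. Then $[\calV,\calV]=\fsl_n(\K)$ under any one of the following assumptions:
\begin{enumerate}[(a)]
\item $\codim\calV\leq n-2$ and $\K$ is infinite;
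\item $\codim\calV\leq n-2$, $\#\K>3$ and $n\geq 7$;
\item $\codim\calV\leq n-5$.
\end{enumerate}
\end{theo}

It follows that, apart from finitely many finite fields, the question has a positive answer for all $n$ at once.

\begin{cor}
There is an integer $q_0$ such that, for every field $\K$ with at least $q_0$ elements and every $n\geq 2$, each linear subspace $\calV$ of $\Mat_n(\K)$ with codimension at most $n-2$ satisfies $[\calV,\calV]=\fsl_n(\K)$.
\end{cor}

\begin{proof}
By (b), only finitely many values of $n$ matter. For fixed $n$, the conclusion is a first-order property of the field. If it failed for arbitrarily large finite fields, it would fail for an infinite ultraproduct of them, contradicting (a).
\end{proof}

We do not settle the question over all fields. After Theorems \ref{hyper} and \ref{main}, what remains is the codimensions $n-4$, $n-3$ and $n-2$ over the fields with $2$ or $3$ elements, and the sizes $n\in\{4,5,6\}$ over finitely many other finite fields.

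\subsection{Additional definitions and notation}

\begin{itemize}
\item Vectors are columns and linear forms are rows. Thus, for a vector $x$ and a form $\chi$, the product $\chi x$ is a scalar and $x\chi$ is an operator of rank at most $1$. A \textbf{line} is a $1$-dimensional linear subspace.
\item The matrix units are the $E_{i,j}$, and $J_n:=\sum_{i<n}E_{i,i+1}$.
\item Orthogonality of matrices refers to the form $(B,X)\mapsto\tr(BX)$. The centralizer of $X$ is denoted by $\calC(X)$. As $\ad_X:Y\mapsto[X,Y]$ is skew-adjoint, its range is $\calC(X)^\bot$.
\item When $\K$ is finite, we put $q:=\#\K$ and
$$\nu_k:=\frac{q^k-1}{q-1},\qquad \eps_k:=\frac{1}{q^{k-2}-q}\quad(k\geq 4).$$
A space of dimension $k$ has $\nu_k$ lines. Proper subspaces of it whose sum is direct contain at most $\nu_{k-1}+1$ lines altogether.
\end{itemize}

We shall use the identity
\begin{equation}\label{numc}
2\eps_k\,\nu_{k-3}=\frac{2}{q(q-1)}\leq 1.
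\end{equation}
If $q\geq 4$ and $k\geq 5$, then $\eps_k\leq 1/60$ and
\begin{equation}\label{numb}
2\eps_k\,\nu_{k-2}=\frac{2}{q-1}+2\eps_k\leq\frac{7}{10},\qquad q^{k-2}\eps_k\leq\frac{16}{15},\qquad \frac1q+\eps_k\leq\frac{4}{15}.
\end{equation}

Two classical theorems will be needed. \emph{Borel's fixed point theorem} \cite[Theorem 10.4]{Borel} states that, over an algebraically closed field, a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point. \emph{Serre's inequality} \cite{Serre} states that a non-zero homogeneous polynomial of degree $d\leq q$ on $\mathbb{F}_q^k$ is non-zero on at least $(q+1-d)\,q^{k-2}$ lines.

\section{Proof of the main theorem}

\subsection{Proof strategy}\label{strategy}

Fix $A\in\fsl_n(\K)\setminus\{0\}$, and let $\calU$ be a subspace of $\fsl_n(\K)$ that contains $A$. We call $(A,\calU)$ \textbf{solvable} when $A\in[\calU^\bot,\calU^\bot]$.

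If $\calU$ contains $\calV^\bot\cap\fsl_n(\K)$, then $\calU^\bot\subset\calV+\K I_n$. Adding scalar matrices to $X$ and $Y$ does not change $[X,Y]$, so solvability then implies $A\in[\calV,\calV]$. We are free to enlarge $\calU$, and the case $\calV=\Mat_n(\K)$ is known. Hence, writing
$$\calU=\K A\oplus\calW,$$
it suffices to prove solvability in the following three situations:
\begin{enumerate}[(a)]
\item $\K$ is infinite and $\dim\calW=n-2$;
\item $\K$ is finite, $q\geq 4$, $n\geq 7$ and $\dim\calW=n-2$;
\item $\K$ is finite, $n\geq 6$ and $\dim\calW=n-5$.
\end{enumerate}
From now on, we put
$$\calS:=\K I_n+\calU\qquad\text{and}\qquad \calU_v:=\{B\in\calU:\ Bv\in\K v\}\quad\text{for } v\in\K^n.$$

The following principles are adapted from \cite{dSP}.
\begin{enumerate}[(1)]
\item If $A=[X,Y]$, then $X$ and $Y$ are orthogonal to $A$. It is therefore enough to find them in $\calW^\bot$.
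\item Suppose that $X\in\calW^\bot$, that $A\in\calC(X)^\bot$ and that $\calW\cap\calC(X)^\bot=\{0\}$. Then $(A,\calU)$ is solvable. Indeed, $A=[X,Y]$ for some $Y$, and $Y+\calC(X)$ meets $\calW^\bot$ because $\calC(X)+\calW^\bot=\Mat_n(\K)$.
\item Solvability is preserved by similarity, by transposition and by rescaling $A$.
\end{enumerate}

When $A$ has rank $1$, we take $X$ of rank $1$. When $\K$ is infinite and $A$ is not scalar, we follow Shoda and take $X$ diagonal in a basis in which $A$ has zero diagonal.

A small field has too few eigenvalues for this. Instead, $X$ will usually be the direct sum of a nilpotent block of size $2$ and of a generator of a field $\LL$ of degree $n-2$ over $\K$. We choose the action of $\LL$ at random. The condition $A\in\calC(X)^\bot$ then leaves one free parameter $t\in\LL$ in the position of the two blocks, and each line of $\calW$ forbids only a few values of $t$. Scalar matrices $A$, which occur when the characteristic divides $n$, are treated last.

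\subsection{The case when $A$ has rank $1$}

\begin{prop}\label{rankone}
If $\rk A=1$ and $\dim\calW\leq n-2$, then $(A,\calU)$ is solvable.
\end{prop}

\begin{proof}
Write $A=u\varphi$, so that $\varphi u=0$. Put $\calW_u:=\calW\cap\calU_u$, and let $F$ be the space of forms that vanish on $\K u+\calW u$. Then
$$\dim F=n-1-(\dim\calW-\dim\calW_u)>\dim\calW_u.$$
We claim that, for some non-zero $\chi\in F$, the space $\calW$ contains no matrix $u\alpha+x\chi$ with $x\notin\K u$. Otherwise, a basis $(\chi_i)$ of $F$ would provide such matrices $u\alpha_i+x_i\chi_i$. They lie in $\calW_u$, and they are linearly independent, as one sees by composing them with $\K^n\to\K^n/\K u$. This contradicts the above inequality.

Put $X:=u\chi$. For $B\in\calW$ we have $\tr(BX)=\chi Bu=0$. The orthogonal of $\ad_X(\calW^\bot)$ consists of the matrices $Z$ for which $[X,Z]=u(\chi Z)-(Zu)\chi$ belongs to $\calW$. For such a $Z$ we have $Zu\in\K u$, whence $\tr(AZ)=\varphi Zu=0$. Thus $A\in\ad_X(\calW^\bot)$, and principle (1) applies.
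\end{proof}

\subsection{The case when $\K$ is infinite and $A$ is not scalar}

We refine the classical induction that produces a zero diagonal \cite{Fillmore}. The dual basis of a basis $(v_i)$ is denoted by $(f_i)$.

\begin{lemma}\label{hollow}
In situation (a), suppose that $A$ is not scalar and that $\rk A\geq 2$. Let finitely many non-zero vectors $x$ and non-zero forms $\chi$ be given. There is a basis $(v_1,\dots,v_n)$ such that:
\begin{enumerate}[(i)]
\item $f_iAv_j=0$ if and only if $i=j$;
\item all the scalars $f_ix$ and $\chi v_i$ are non-zero;
\item the map $B\in\calU\mapsto(f_iBv_i)_{1\leq i\leq n-2}$ has kernel $\K A$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\rk A\geq 2$, the polynomial $(v,f)\mapsto fAv$ is absolutely irreducible. Let $Z$ be the hypersurface it defines. A polynomial $fBv$ vanishes on $Z$ only if $B\in\K A$. The $\K$-points of $Z$ are Zariski dense, since its open subset $Av\neq 0$ is a vector bundle over an open subset of an affine space. Hence we may impose on $(v,f)\in Z(\K)$ finitely many conditions, provided that each holds on a non-empty open subset of $Z$.

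We first require that $fv$, $Av$ and $fA$ be non-zero, and that $fx\neq0$, $\chi v\neq 0$, $v\notin\K x$ and $f\notin\K\chi$ for all the given $x$ and $\chi$. If $n=2$, it suffices to complete $v_1:=v$ with a vector of $\Ker f$.

Let $n\geq 3$. For a matrix $B$, let $B'\in\End(\Ker f)$ be its restriction to $\Ker f$ followed by the projection along $\K v$. If $B'=0$, then $B=v\alpha+yf$ for some $\alpha$ and $y$. If moreover $\rk B=1$, then $v$ lies in the range of $B$ or $f$ lies in its row space; if $\rk B=2$, both hold. We impose four further conditions.
\begin{itemize}
\item $fBv\neq 0$ for some $B\in\calU$. This is possible as $\calU\neq\K A$.
\item $A'$ is not scalar. It suffices that $v$ avoid the range, and $f$ the row space, of the finitely many matrices $A-\mu I_n$ of rank at most $2$.
\item $\rk A'\geq 2$. If $A$ is singular, we take $v$ outside its range and $f$ outside its row space, and then $\rk A'=\rk A$. If $A$ is invertible and $n\geq4$, then $\rk A'\geq n-2$. If $A$ is invertible and $n=3$, it suffices that $fA^{-1}v\neq 0$. This is possible unless $A^2$ is scalar, in which case the Cayley--Hamilton theorem and $\tr A=0$ would make $A$ scalar.
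\item If $n\geq 4$, the map $B\mapsto B'$ is injective on $\calU$. To see that this is possible, work in $\mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$ over the algebraic closure, where $Z$ has dimension $2n-3$. The rank $1$ matrices form a proper closed subset of $\mathbb{P}(\calU)=\mathbb{P}^{n-2}$, so they exclude a set of dimension at most $(n-3)+(n-1)=2n-4$. The rank $2$ matrices exclude a set of dimension at most $(n-2)+2\leq 2n-4$.
\end{itemize}
Now $\calU':=\{B'\mid B\in\calU,\ fBv=0\}$ is an $(n-2)$-dimensional space of trace zero operators that contains $A'$. We apply the induction hypothesis to $(A',\calU')$, with the projections of $Av$ and of the vectors $x$, and the restrictions of $fA$ and of the forms $\chi$. Placing $v$ in front of the resulting basis gives the result.
\end{proof}

\begin{prop}\label{infinite}
In situation (a), if $A$ is not scalar and $\rk A\geq 2$, then $(A,\calU)$ is solvable.
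\end{prop}

\begin{proof}
Let $\Omega$ be the Zariski open set of bases for which $f_nAv_i\neq 0$ for all $i<n$. Given such a basis, replace $v_n$ with $v_n+\sum_{i<n}z_iv_i$, where $z_i:=f_iAv_i/f_nAv_i$. Then $f_i$ becomes $f_i-z_if_n$ for $i<n$. Hence the first $n-1$ diagonal entries of $A$ become zero, and so does the last one since $\tr A=0$. This defines a rational map $\rho$ on $\Omega$, which fixes the bases in which $A$ already has zero diagonal.

For a set $J$ of $n-2$ indices, let $\Delta_J$ be the determinant of $B\in\calW\mapsto(f_iBv_i)_{i\in J}$, computed after applying $\rho$. It is a rational function on $\Omega$, and it is non-zero at a suitable permutation of the basis from Lemma \ref{hollow}. Since $\K$ is infinite, there is a basis in which $A$ has zero diagonal and all these determinants are non-zero.

In that basis, some non-scalar diagonal matrix $X$ is orthogonal to $\calW$, because $\dim\calW=n-2$. If two diagonal entries of $X$ were equal to $\mu$, then $X-\mu I_n$ would be a non-zero diagonal matrix of $\calW^\bot$ supported on some set $J$, contradicting $\Delta_J\neq 0$. Thus $\calC(X)$ is the space of diagonal matrices, and principle (2) applies.
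\end{proof}

\subsection{The basic estimates}

In this section and the next three, $\K$ is finite. Let $\LL$ be its extension of degree $m\geq 2$, with trace $\Tr:\LL\to\K$, and let $\psi$ be a non-trivial additive character of $\K$. Let $M$ be a vector space over $\K$ whose dimension $k\geq 4$ is a multiple of $m$. We choose a $\K$-linear isomorphism $g:M\to\LL^{k/m}$ uniformly at random. For $r\in\LL$, we put $r_g:=g^{-1}rg\in\End(M)$.

\begin{lemma}\label{character}
Let $C\in\End(M)$, and let $\chi$ be a form such that $\chi C\notin\K\chi$. Let $F$ be a complex function of $g_{|\Ker\chi}$ with $|F|\leq 1$. For $r\in\LL\setminus\K$, the mean of $F\cdot\psi(\tr(Cr_g))$ has modulus at most $\eps_k$ if $r$ has degree greater than $2$ over $\K$, and at most $2\eps_k$ otherwise.
\end{lemma}

\begin{proof}
Put $X:=r_g$, $\chi':=\chi C$ and $P:=\Vect(\chi,\chi')$. Let $x$ be a vector annihilated by $P$. Replacing $g$ with $g(\id+x\chi)$ leaves $F$ unchanged and adds $(\chi'X-\chi XC)x$ to $\tr(CX)$. Averaging over $x$, we see that the modulus is at most the probability of the event
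$$\chi'X\in\chi XC+P.$$

The distribution of $X$ is invariant under conjugation, and $X$ has no eigenvalue in $\K$. Hence, for a non-zero form $\eta$, the form $\eta X$ is uniformly distributed outside $\K\eta$. For $\eta\in P\setminus\{0\}$, it lies in $P$ with probability $\delta:=(q^2-q)/(q^k-q)$. We now condition on $\chi X=\omega$, and we bound the probability that $\chi'X$ lies in a given coset of $P$.

Suppose that $\omega\notin P$. The automorphisms that fix $\chi$, $\chi'$ and $\omega$ act transitively on the forms outside $P+\K\omega$. So each coset outside $P+\K\omega$ has probability at most $q^2/(q^k-q^3)=\eps_k$. The probability of the coset $\mu\omega+P$ does not depend on $\omega\notin P$, and this coset corresponds to $(\chi'-\mu\chi)X\in P$. So its probability is at most $\delta/(1-\delta)\leq\eps_k$.

Suppose that $\omega\in P$. Each coset other than $P$ has probability at most $q^2/(q^k-q^2)\leq\eps_k$. The coset $P$ occurs only if $PX\subset P$, which forces $r$ to have degree $2$; it then contributes at most $\delta\leq\eps_k$ in total.
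\end{proof}

For the rest of this section, $k=m\geq 4$ and $\eps:=\eps_m$. For a vector $x$, a form $\chi$ and an operator $C$ on $M$, we define $\hat x$, $\hat\chi$ and $\pi(C)$ in $\LL$ by
$$\hat x=g(x),\qquad \chi y=\Tr(\hat\chi\hat y)\ \ (y\in M),\qquad \tr(Cr_g)=\Tr\bigl(r\,\pi(C)\bigr)\ \ (r\in\LL).$$
Then $\pi(\id)=1$ and $\pi(x\chi)=\hat x\hat\chi$.

We also fix an element $\tau\in\LL\setminus\K$ such that
$$\Tr(\tau r)=0\quad\text{whenever $r$ lies in a proper subfield of $\LL$ that contains $\K$.}$$
To see that $\tau$ exists, divide $t^m-1$ by the $m$-th cyclotomic polynomial. The quotient is monic of degree at most $m-2$, and it is a multiple of $t^d-1$ for each proper divisor $d$ of $m$. Evaluated at the Frobenius automorphism, it gives an operator that annihilates all those subfields and whose kernel has at most $q^{m-2}$ elements. The orthogonal of this kernel has dimension at least $2$.

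\begin{lemma}\label{uniform}
Let $x_1,\dots,x_a$ be linearly independent vectors and $\chi_1,\dots,\chi_b$ be linearly independent forms. Then $((\hat x_i),(\hat\chi_j))$ is uniformly distributed over the pairs of $\K$-linearly independent families $((\xi_i),(\eta_j))$ in $\LL$ such that $\Tr(\eta_j\xi_i)=\chi_jx_i$ for all $i,j$.
\end{lemma}

\begin{proof}
The non-empty fibres are cosets of one subgroup of $\GL(M)$, so it suffices to reach every such pair. Let $H$ and $H'$ be the kernels of the surjections $M\to\K^b$ and $\LL\to\K^b$ defined by the $\chi_j$ and the $\eta_j$. The map $x_i\mapsto\xi_i$ commutes with these surjections, so it sends $H\cap\Vect(x_i)$ onto $H'\cap\Vect(\xi_i)$. Extend it so that it maps $H$ onto $H'$, and then to $M$ so that it still commutes with the surjections.
\end{proof}

In particular, for linearly independent vectors $a$ and $b$, the quotient $\hat b/\hat a$ is uniform in $\LL\setminus\K$. Moreover, let $\chi$ and $\chi'$ be forms with $\chi\notin\K\chi'$. Given $\hat a$, $\hat b$ and $\hat\chi'$, the element $\hat\chi$ is uniform on at least $q^{m-2}-q=1/\eps$ points of the affine space defined by $\Tr(\hat\chi\hat a)=\chi a$ and $\Tr(\hat\chi\hat b)=\chi b$.

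\begin{lemma}\label{constant}
Let $C\in\End(M)$.
\begin{enumerate}[(i)]
\item If $C\neq 0$, then $\pi(C)\in\K\tau$ with probability less than $2\eps$.
\item Let $\lambda\in\K^*$ and $a,b\in M$, with $a\neq 0$ and $(C,b)\notin\K(\lambda\id,a)$. Then $\pi(C)-\lambda\hat b/\hat a\in\K\tau$ with probability less than $2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $C$ is scalar, then $\pi(C)\in\K^*$ and the event is impossible. Otherwise, Lemma \ref{character} applies. The indicator function of $\K\tau$ is $z\mapsto q^{1-m}\sum\psi(\Tr(rz))$, where the sum is over the $r$ with $\Tr(r\tau)=0$. Among these, $q$ lie in $\K$ and at most $q^2-q$ have degree $2$. So the probability is at most
$$q^{1-m}\bigl(q+(q^{m-1}-q)\eps+(q^2-q)\eps\bigr)=2\eps\,(1-q^{2-m}).$$

(ii) If $b=\mu a$, apply (i) to $C-\lambda\mu\id$. Assume that $a$ and $b$ are linearly independent. If some form $\chi$ vanishes at $a$ and $b$ and satisfies $\chi C\notin\K\chi$, then the proof of (i) applies with $F:=\psi(-\lambda\Tr(r\hat b/\hat a))$.

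Otherwise, $C-\mu\id$ has its range in $\Vect(a,b)$ for some $\mu\in\K$. If $C=\mu\id$, the event allows at most $q$ values for $\hat b/\hat a$, so its probability is at most $q/(q^m-q)<2\eps$. If not, write $C=\mu\id+x\chi+x'\chi'$, where $(x,x')$ is a basis of $\Vect(a,b)$ and $\chi\notin\K\chi'$. Given $\hat a$, $\hat b$ and $\hat\chi'$, the event confines $\hat\chi$ to a coset of $\K\tau/\hat x$. This coset has $q$ elements, and at most one of them satisfies $\Tr(\hat\chi\hat x')=\chi x'$ unless $\Tr(\tau\hat x'/\hat x)=0$. The last equality has probability $(q^{m-1}-q)/(q^m-q)<1/q$. Hence the event has probability at most $(1+(q-1)/q)\,\eps<2\eps$.
\end{proof}

\begin{lemma}\label{slope}
Let $a,b$ be vectors and $\alpha,\beta$ be forms, with $a\neq0$, $\alpha\neq 0$ and $(b,\beta)\notin\K(a,\alpha)$. Then $\hat b\hat\alpha=\hat a\hat\beta$ with probability at most $\eps\,(1/q+\eps)$, which is less than $2\eps$.
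\end{lemma}

\begin{proof}
The equality is impossible if $b\in\K a$ or $\beta\in\K\alpha$. Otherwise, put $\theta:=\hat b/\hat a$. The equality reads $\hat\beta=\theta\hat\alpha$, so its probability given $\hat a$, $\hat b$ and $\hat\alpha$ is at most $\eps$. That probability is zero unless
$$\Tr(\theta^2\hat a\hat\alpha)=\beta b.$$
The element $\theta$ has degree $2$ with probability at most $(q^2-q)/(q^m-q)$. If it has greater degree, the displayed condition on $\hat\alpha$ is linearly independent of the two that prescribe $\Tr(\hat a\hat\alpha)$ and $\Tr(\theta\hat a\hat\alpha)$. It then has probability at most
$$\frac{q^{m-3}}{q^{m-2}-1}=\frac1q+\frac{1}{q^{m-1}-q}.$$
The sum of these two bounds is at most $1/q+q/(q^{m-1}-q)\leq 1/q+\eps$.
\end{proof}

\subsection{Reduction to the choice of one element of $\LL$}

\begin{lemma}\label{parameter}
In situation (b) or (c), let $\dim M=m=n-2$ and fix $g$. Let $v$ and $f$ be a non-zero vector and a non-zero form with $fv=fAv=0$. For each $t\in\LL$, let $\iota_t:M\to\K^n$ and $p_t:\K^n\to M$ be linear maps with
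$$p_t\iota_t=\id,\qquad p_tv=0,\qquad f\iota_t=0.$$
Put $\Phi_B(t):=\pi(p_tB\iota_t)$, and assume that:
\begin{enumerate}[(i)]
\item $\Phi_A=0$;
\item if $B\in\calW$ and $fBv\neq 0$, then $\Phi_B$ is a polynomial of degree $1$ or $2$;
\item if $B\in\calW\setminus\{0\}$ and $fBv=0$, then $\Phi_B$ is a polynomial of degree $1$ or a constant outside $\K\tau$;
\item in situation (b), $f\calW v\neq\{0\}$.
\end{enumerate}
Then $(A,\calU)$ is solvable.
\end{lemma}

\begin{proof}
We look for $t$ such that $\Phi_B(t)\neq 0$ for all $B$ as in (ii), and $\Phi_B(t)\notin\K\tau$ for all $B$ as in (iii). A line of $\calW$ excludes at most $2$ values of $t$ in the first case, and at most $q$ in the second. In situation (b), the number of excluded values is at most
$$2q^{m-1}+q\,\nu_{m-1}<\Bigl(\frac12+\frac13\Bigr)q^m.$$
In situation (c), it is at most $q\,\nu_{m-3}<q^m$. So a suitable $t$ exists.

The range of $B\in\calW\mapsto(fBv,\Phi_B(t))\in\K\times\LL$ then contains neither $(1,0)$ nor $(0,\tau)$. By duality, neither $\zeta$ nor $\Tr(\tau\xi)$ vanishes identically on the space of pairs $(\zeta,\xi)\in\K\times\LL$ such that
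$$\forall B\in\calW,\quad \zeta\,fBv+\Tr\bigl(\xi\,\Phi_B(t)\bigr)=0.$$
A vector space is not the union of two proper subspaces. Hence one of these pairs has $\zeta\neq 0$ and $\Tr(\tau\xi)\neq 0$, and then $\LL=\K[\xi]$.

The matrix $X:=\zeta\,vf+\iota_t\xi_gp_t$ lies in $\calW^\bot$. It preserves both summands of $\K^n=\Ker p_t\oplus\im\iota_t$. It is non-zero and nilpotent on the plane $\Ker p_t$, and it acts as $\xi$ on the other summand. Therefore $\calC(X)$ is spanned by $I_n$, $vf$ and the matrices $\iota_tr_gp_t$ with $r\in\LL$. So a matrix $B\in\calU$ is orthogonal to $\calC(X)$ if and only if $fBv=0$ and $\Phi_B(t)=0$. This holds for $A$ and for no non-zero element of $\calW$, and principle (2) applies.
\end{proof}

\subsection{The case when $\rk(A-\lambda I_n)\geq 2$ for all $\lambda\in\K$}

\begin{lemma}\label{four}
In situation (b), after extending scalars to the algebraic closure, there is a vector $v$ with $\dim\calS v\geq 4$ or a form $f$ with $\dim f\calS\geq 4$.
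\end{lemma}

\begin{proof}
We have $\dim\calS\geq 6$. The subspaces of the same dimension that contain $I_n$ and violate the conclusion form a closed subset of a Grassmannian, which is invariant under conjugation. By Borel's theorem, it suffices to prove the conclusion for a subspace $\calS$ that is normalized by the invertible upper-triangular matrices.

Such a space is spanned by diagonal matrices and by matrix units. The set $D$ of pairs $(i,j)$ with $i<j$ and $E_{i,j}\in\calS$ is stable under decreasing $i$ and increasing $j$. Suppose that $\calS$ contains a non-scalar diagonal matrix. Then $D$ contains some $(i,i+1)$, and $\#D\geq i(n-i)\geq 6$. Suppose that it does not. Then it contains no $E_{i,j}$ with $i>j$, since conjugating by $I_n+E_{j,i}$ would produce the diagonal part $E_{j,j}-E_{i,i}$. Hence $\#D=\dim\calS-1\geq 5$.

In either case $D\not\subset\{1,2\}\times\{n-1,n\}$. So $\calS$ contains $E_{1,n},E_{2,n},E_{3,n}$ or $E_{1,n},E_{1,n-1},E_{1,n-2}$. As $I_n\in\calS$, the last basis vector or the first coordinate form has the required property.
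\end{proof}

\begin{lemma}\label{corner}
In situation (b) or (c), assume that $\rk(A-\lambda I_n)\geq 2$ for all $\lambda\in\K$. After transposing if necessary, there are $v$ and $f$ such that:
\begin{enumerate}[(i)]
\item $fv=fAv=0$, $Av\notin\K v$ and $fA\notin\K f$;
\item $\calU$ contains no non-zero matrix of the form $v\chi+xf$;
\item in situation (b), $\dim\calS v\geq 4$ and $f\calW v\neq\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In situation (b), we may assume that Lemma \ref{four} provides a vector. A general vector $v$ over the algebraic closure then satisfies $\dim\calS v\geq4$ and is not an eigenvector of $A$. Hence, for some $B_1,B_2\in\calW$, a $4$ by $4$ minor of $(v,Av,B_1v,B_2v)$ is a non-zero polynomial in $v$. By Serre's inequality, at least $q^{n-2}$ lines $\K v$ satisfy $Av\notin\K v$ and $\dim\calS v\geq 4$. In situation (c), at least $\nu_n-\nu_{n-1}-1\geq q^{n-2}$ lines satisfy $Av\notin\K v$.

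We discard the ranges of the rank $1$ matrices of $\calU$. As some $2$ by $2$ minor of $A$ is non-zero, a plane of $\calU$ through $A$ contains at most two lines of such matrices. We also discard the $q+1$ lines of $\im(A-\lambda I_n)$ if that space has dimension $2$, which happens for at most one $\lambda$. We have discarded at most $2\nu_{\dim\calW}+q+1<q^{n-2}$ lines, and we choose $\K v$ among those that remain.

Put $m:=n-2$, and note that $\dim\calU_v\leq m-2$ in both situations. We choose $\K f$ in the $m$-dimensional space $F$ of forms that vanish at $v$ and $Av$, avoiding three sets of lines.
\begin{itemize}
\item By the choice of $v$, no left eigenspace of $A$ contains $F$. So at most $\nu_{m-1}+1$ lines satisfy $fA\in\K f$.
\item If $B=v\chi+xf$ is a non-zero element of $\calU$, then $B\in\calU_v$, and $x\notin\K v$ by the choice of $v$. Hence $\K B$ determines $\K f$. So at most $\nu_{m-2}$ lines violate (ii).
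\item In situation (b), at most $\nu_{m-2}$ lines satisfy $f\calS v=\{0\}$.
\end{itemize}
As $\nu_{m-1}+2\nu_{m-2}+1<\nu_m$, a suitable $f$ exists.
\end{proof}

\begin{prop}\label{general}
In situation (b) or (c), if $\rk(A-\lambda I_n)\geq 2$ for all $\lambda\in\K$, then $(A,\calU)$ is solvable.
\end{prop}

\begin{proof}
Take $v$ and $f$ from Lemma \ref{corner}, and put $m:=n-2$ and $\eps:=\eps_m$. Write $\K^n=\K v\oplus M\oplus\K v'$, where $\Ker f=\K v\oplus M$ and $fv'=1$. Accordingly,
$$A=\begin{bmatrix} ?&?&?\\ a&A_0&?\\ 0&\alpha&?\end{bmatrix}\qquad\text{and}\qquad B=\begin{bmatrix} ?&?&?\\ b&C&?\\ fBv&\beta&?\end{bmatrix}\quad\text{for } B\in\calU,$$
with $a\neq 0$ and $\alpha\neq 0$. Let $p$ be the projection onto $M$. Given $g$ and $t\in\LL$, define a form $y$ on $M$ and a vector $z\in M$ by
$$\hat y=t,\qquad \hat z=-\frac{\pi(A_0)+\hat at}{\hat\alpha},$$
and put $\iota_t(x):=x+(yx)\,v$ and $p_t:=p+zf$. Then $p_t\iota_t=\id$, $p_tv=0$ and $f\iota_t=0$. Moreover $p_tB\iota_t=C+by+z\beta+(fBv)\,zy$, so that
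$$\Phi_B(t)=\pi(C)+\hat b\,t+\hat\beta\hat z+(fBv)\,t\hat z.$$
Thus $\Phi_A=0$, and $\Phi_B$ has degree $2$ when $fBv\neq 0$. It remains to choose $g$ so that condition (iii) of Lemma \ref{parameter} holds.

Put $\calW':=\{B\in\calW:fBv=0\}$, and let $\calW_0$ be the subspace of $\calW'$ defined by $(b,\beta)\in\K(a,\alpha)$.

For $B\in\calW'\setminus\calW_0$, the coefficient of $t$ in $\Phi_B$ is $\hat b-\hat a\hat\beta/\hat\alpha$. By Lemma \ref{slope}, it vanishes with probability at most $\eps(1/q+\eps)$.

For a non-zero $B\in\calW_0$ with $(b,\beta)=\mu(a,\alpha)$, the function $\Phi_B=\Phi_{B-\mu A}$ is the constant $\pi(C-\mu A_0)$. We have $C\neq\mu A_0$, since otherwise $B-\mu A$ would have the form $v\chi+xf$. By Lemma \ref{constant}, this constant lies in $\K\tau$ with probability less than $2\eps$.

We add these probabilities over the lines of $\calW'$. In situation (c), the sum is less than $2\eps\nu_{m-3}\leq 1$, by \eqref{numc}. In situation (b), $\dim\calW'=m-1$. Also $\dim\calW_0\leq m-2$, because $\calW_0v\subset\Vect(v,Av)$ and $\dim\calS v\geq 4$. By \eqref{numb}, the sum is at most
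$$2\eps\,\nu_{m-2}+q^{m-2}\eps\Bigl(\frac1q+\eps\Bigr)\leq\frac{7}{10}+\frac{16}{15}\cdot\frac{4}{15}<1.$$
Hence a suitable $g$ exists, and Lemma \ref{parameter} applies.
\end{proof}

\subsection{The case when $A=\lambda I_n+u\varphi$}

Here $\lambda\in\K^*$, and the vector $u$ and the form $\varphi$ are non-zero. Let $\calH$ be the space of all matrices $\mu I_n+x\varphi+u\chi$. Equivalently, $B\in\calH$ when $B-\mu I_n$ maps $\Ker\varphi$ into $\K u$ for some $\mu$.

\begin{lemma}\label{hook}
In situation (b), if $\calU\subset\calH$ then $(A,\calU)$ is solvable.
\end{lemma}

\begin{proof}
We take $M=\K^n$ and $m=n$. As $\varphi u=-n\lambda=\Tr(-\lambda)$, Lemma \ref{uniform} allows us to condition $g$ on $\hat u=1$ and $\hat\varphi=-\lambda$. Then $\pi(A)=0$. For a non-zero $B=\mu I_n+x\varphi+u\chi$ in $\calW$, we have $\pi(B)=\mu-\lambda\hat x+\hat\chi$. We claim that $\pi(B)\in\K\tau$ with probability at most $2\eps_n$.
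\begin{itemize}
\item If $x\in\K u$ and $\chi\in\K\varphi$, then $B\in\Vect(I_n,A)\setminus\K A$, and $\pi(B)\in\K^*$.
\item If exactly one of these two relations holds, then one of $\hat x,\hat\chi$ is constant and the other is uniform on at least $q^{n-1}-q$ points. The probability is at most $q/(q^{n-1}-q)\leq\eps_n$.
\item If neither holds, then, given $\hat x$, the element $\hat\chi$ is uniform on at least $1/\eps_n$ points, all of which satisfy $\Tr(\hat\chi\hat x)=\chi x$. At most $q$ of them give $\pi(B)\in\K\tau$, and at most one does unless $\Tr(\tau\hat x)=0$. As $\tau\notin\K$, the last equality has probability at most $q^{n-2}/(q^{n-1}-q)\leq 1/(q-1)$. This gives the bound $2\eps_n$.
\end{itemize}
Since $2\eps_n\nu_{n-2}<1$, some $g$ satisfies $\pi(B)\notin\K\tau$ for all $B\in\calW\setminus\{0\}$. Choose $\xi\in\LL$ with $\Tr(\xi\,\pi(\calW))=\{0\}$ and $\Tr(\xi\tau)\neq 0$. Then $\LL=\K[\xi]$, the centralizer of $X:=\xi_g$ is $\{r_g\mid r\in\LL\}$, and principle (2) applies.
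\end{proof}

\begin{lemma}\label{three}
In situation (b), assume that $\calU\not\subset\calH$. After extending scalars to the algebraic closure, there is a vector $v$ with $\varphi v=0$ and $\dim\calS v\geq 3$, or a form $f$ with $fu=0$ and $\dim f\calS\geq 3$.
\end{lemma}

\begin{proof}
We work over the algebraic closure and assume the contrary. Let $B\in\calS\setminus\calH$. The map from $\Ker\varphi$ to the quotient by $u$ that $B$ induces is not a multiple of the one that $I_n$ induces, and the latter has rank at least $2$. Hence $u,v,Bv$ are linearly independent for some $v\in\Ker\varphi$. Dually, $\varphi,f,fB$ are linearly independent for some form $f$ with $fu=0$, and hence for a general one.

The space $\calS_0:=\{C\in\calS:Cv=0\}$ has dimension at least $n-3$. We use a perturbation argument that goes back to Flanders \cite{Flanders}. Let $C\in\calS_0$ and $x\in\Ker\varphi$. For $t\neq 0$, the vectors $v+tx$, $B(v+tx)$ and $Cx$ lie in $\calS(v+tx)$, so they are linearly dependent. This remains true for $t=0$. Thus $C$ maps $\Ker\varphi$ into $\Vect(v,Bv)$.

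Choose forms $f_0,f_1$ with $f_iu=0$, $f_iv=1$ and $f_iBv=i$. The space $f_i\calS_0$ lies in $f_i\calS$ and does not contain $f_i$, so it has dimension at most $1$. Hence the matrices $C\in\calS_0$ with $f_0C=f_1C=0$ form a space of dimension at least $n-5\geq 2$. They vanish on $\Ker\varphi$, so one of them equals $x\varphi$ with $x$ not collinear to $u$. A general form $f$ with $fu=0$ satisfies $fx\neq0$. Then $f\calS$ contains $\varphi$, $f$ and $fB$, a contradiction.
\end{proof}

\begin{prop}\label{shift}
In situation (b) or (c), if $\rk(A-\lambda I_n)=1$ for some $\lambda\in\K^*$, then $(A,\calU)$ is solvable.
\end{prop}

\begin{proof}
In situation (b), we may assume that $\calU\not\subset\calH$, by Lemma \ref{hook}, and that Lemma \ref{three} provides a vector.

\vskip 2mm
\noindent\textbf{Step 1. Choice of a vector $v\in\Ker\varphi$.}\\
In situation (b), Serre's inequality, applied to a $3$ by $3$ minor, gives at least $2q^{n-3}$ lines $\K v\subset\Ker\varphi$ with $\dim\calS v\geq 3$. In situation (c), we start from all the $\nu_{n-1}$ lines of $\Ker\varphi$. As $\rk A>2$, a plane of $\calU$ through $A$ contains at most one line of rank $1$ matrices. In both situations we have more than $\nu_{\dim\calW}+1$ candidates. So we can choose one that is neither $\K u$ nor the range of a matrix of $\calU$.

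\vskip 2mm
\noindent\textbf{Step 2. Choice of a plane $E$ containing $v$.}\\
We require that $E\not\subset\Ker\varphi$, that $u\notin E$, that $E\cap\calS v=\K v$, and that no non-zero matrix of $\calU$ have its range in $E$.

Since $\calS v=\K v+\calW v$, the first three conditions exclude at most $\nu_{n-2}+1+\nu_{\dim\calW}$ planes. If $E$ satisfies them and contains the range of a non-zero $B\in\calU$, then $B\in\calU_v$ and $E=\K v+\im B$. This excludes at most $\nu_{n-3}$ more planes in situation (b), and at most $\nu_{n-4}$ in situation (c). In both situations, the total is less than the number $\nu_{n-1}$ of planes through $v$.

\vskip 2mm
\noindent\textbf{Step 3. Choice of $g$.}\\
Write $E=\Vect(v,v')$ with $\varphi v'=1$, and $\Ker\varphi=\K v\oplus M$. Put $m:=n-2$ and $\eps:=\eps_m$. Let $p$ be the projection onto $M$ along $E$, and put $a:=pu\neq 0$. Given $g$ and $t\in\LL$, define forms $y,y'$ on $M$ by $\hat y=t$ and $\hat y'=-\lambda/\hat a$, and put
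$$p_t:=p,\qquad \iota_t(x):=x+(yx)\,v+(y'x)\,v',\qquad f:=\varphi-y'p.$$
The form $f$ is non-zero and independent of $t$, and we have $fv=fAv=0$, $f\iota_t=0$, $pv=0$ and $p\iota_t=\id$. For $B\in\calU$, put $C:=pB_{|M}$, $b:=pBv$ and $b':=pBv'$. Then
$$\Phi_B(t)=\pi(C)-\lambda\hat b'/\hat a+\hat b\,t.$$
For $B=A$ we have $(C,b,b')=(\lambda\id,0,a)$, so $\Phi_A=0$.

If $B\notin\calU_v$, then $b\neq 0$ because $E\cap\calS v=\K v$, and $\Phi_B$ has degree $1$. Let $B$ be a non-zero element of $\calW_0:=\calW\cap\calU_v$. Then $fBv=0$ and $\Phi_B$ is constant. Moreover $(C,b')\notin\K(\lambda\id,a)$, since otherwise some $B-\mu A$ would have its range in $E$. By Lemma \ref{constant}, this constant lies in $\K\tau$ with probability less than $2\eps$. In situation (c), \eqref{numc} now shows that some $g$ satisfies the assumptions of Lemma \ref{parameter}.

In situation (b), we have $\dim\calW_0\leq m-2$, and we must also ensure that $f\calW v\neq\{0\}$. As $\dim p(\calW v)\geq 2$, we can fix $w\in\calW v$ such that $x:=pw\notin\K a$. Then $fw=\varphi w+\lambda\Tr(\hat x/\hat a)$ vanishes with probability at most $q^{m-1}/(q^m-q)\leq 1/q+\eps$. By \eqref{numb}, the total probability of failure is at most $7/10+4/15<1$. So Lemma \ref{parameter} applies here too.
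\end{proof}

\subsection{The case when $A$ is scalar}

Here we use nilpotent Jordan matrices, as Albert and Muckenhoupt did.

\begin{lemma}\label{nilpotent}
Let $\K\subset\LL$ be finite fields with $q$ and $Q$ elements, possibly equal. Let $s$ be a positive multiple of their characteristic, with $q\geq s$ and $Q\geq s^2$. Let $\calW_1$ be a $\K$-linear subspace of $\fsl_s(\LL)$ that has at most $Q^{s-1}/q$ elements and contains no non-zero matrix of $\LL I_s$. Then there is a matrix $N\in\Mat_s(\LL)$, similar to $J_s$, such that no non-zero $B\in\calW_1$ satisfies
\begin{equation}\label{event}
\tr(BN)\in\K\qquad\text{and}\qquad \tr(BN^k)=0\quad\text{for all } k\geq 2.
\end{equation}
\end{lemma}

\begin{proof}
The space $\calW_1$ has at most $(Q^{s-1}-q)/(q(q-1))$ lines, and $s-1\leq q-1$. So it suffices to prove that, for a non-scalar $B\in\fsl_s(\LL)$ and a uniformly random $N$, the probability $P$ of \eqref{event} satisfies
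$$P\leq\frac{(s-1)\,q}{Q^{s-1}-1}.$$
Equivalently, we take $N=J_s$ and conjugate $B$ at random. Then $\sigma_k:=\tr(BJ_s^k)$ is the sum of the $k$-th subdiagonal of $B$.

\vskip 2mm
\noindent\textbf{Case 1.} $B=\mu I_s+u\varphi$ for some $\mu\in\LL$.\\
This always holds if $s=2$, as $\LL$ is then perfect of characteristic $2$. We have $\varphi u=\tr B=0$, and $(u,\varphi)$ is uniform among the $(Q^s-1)(Q^{s-1}-1)$ pairs of non-zero elements with that property. In $\LL[t]/(t^s)$, put $x:=\sum u_it^{s-i}$ and $y:=\sum\varphi_jt^{j-1}$. For $k\geq 0$, the coefficient of $t^{s-1-k}$ in $xy$ is $\sigma_k$. So \eqref{event} means that $xy=c\,t^{s-2}$ for some $c\in\K$.

For each $c$, the valuation $i$ of $x$ has at most $s-1$ possible values. For each $i$, there are $(Q-1)Q^{s-1-i}$ choices of $x$, and then at most $Q^i$ choices of $y$. Hence at most $q(s-1)(Q^s-Q^{s-1})$ pairs qualify, and the bound follows.

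\vskip 2mm
\noindent\textbf{Case 2.} $s\geq 3$ and $\rk(B-\mu I_s)\geq 2$ for all $\mu\in\LL$.\\
The \emph{depth} of a non-zero matrix is the greatest $i-j$ such that its $(i,j)$ entry is non-zero. Depth $s-1$ is incompatible with \eqref{event}. We claim that, given that $B$ has depth $d\geq 1$, the probability of \eqref{event} is at most
\begin{equation}\label{depth}
\frac{q}{(Q-1)\,Q^{d-1}}.
\end{equation}
Conjugation by upper-triangular matrices preserves the conditional distribution of $B$. Let $B_d$ be the part of $B$ on the $d$-th subdiagonal, and let $j$ be the index of its first non-zero column. We first conjugate by a random invertible diagonal matrix. Its $j$-th entry occurs in exactly one non-zero term of $\sigma_d$, so each value of $\sigma_d$ has probability at most $1/(Q-1)$. Next, for $h=1,\dots,d-1$ in turn, we conjugate by $I_s+Z$, where $Z$ is random and supported on the $h$-th superdiagonal. This preserves $B_d$ and the $\sigma_k$ with $k>d-h$, and it adds $\tr(Z[B_d,J_s^{d-h}])$ to $\sigma_{d-h}$. The matrix $[B_d,J_s^{d-h}]$ is supported on the $h$-th subdiagonal, and its $j$-th column is non-zero. So $\sigma_{d-h}$ becomes uniform in $\LL$, given the earlier steps. This proves \eqref{depth}.

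We now bound the probability of a small depth. Let $C\in\Mat_r(\LL)$ be non-scalar, and let $0\leq j\leq r-1$. We claim that a random conjugate of $C$ has depth at most $r-1-j$ with probability at most $(2j+1)Q^{-j}$. This is clear for $j=0$, and we use induction on $j$. Let $(F_i)$ be the flag of a random basis, and put $H:=F_{r-1}$. The event implies $CF_j\subset H$.
\begin{itemize}
\item If $H$ is not invariant under $C$, then $F_j$ must lie in a given hyperplane of $H$. This has conditional probability at most $Q^{-j}$, and it is impossible if $j=r-1$.
\item If $H$ is invariant, then $C_{|H}$ must have depth at most $(r-2)-(j-1)$. This has conditional probability at most $(2j-1)Q^{1-j}$, provided that $j=1$ or that $C_{|H}$ is not scalar.
\end{itemize}
There are at most $1+(Q^{r-1}-1)/(Q-1)$ invariant hyperplanes, and for $r\geq 3$ the matrix $C$ is scalar on at most one of them. A single hyperplane has probability at most $Q^{-j}$, and the other invariant ones have total probability at most $1/Q$. The claim follows.

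Let $P_j$ be the probability that $B$ has depth at most $s-1-j$. The eigenspaces of $B$ have dimension at most $s-2$. So $B$ is scalar on no hyperplane, and the proportion of invariant hyperplanes is at most
$$\frac{s}{s-2}\cdot\frac{Q^{s-2}-1}{Q^s-1}\leq\eta:=\frac{s}{(s-2)\,Q^2}.$$
The two points above therefore give
$$Q^jP_j\leq 1+(2j-1)\,\eta Q\quad(1\leq j\leq s-2),\qquad Q^{s-1}P_{s-1}\leq(2s-3)\,\eta Q.$$
Combining this with \eqref{depth}, and using $Q\geq s^2$ and $q\geq s\geq 3$, we obtain
\begin{align*}
\frac{Q^{s-1}}{q}\,P&\leq\frac{Q}{Q-1}\sum_{j=1}^{s-2}Q^jP_j+\frac{Q^{s-1}P_{s-1}}{q}\\
&\leq(s-2)\,\frac{Q+s}{Q-1}+\frac{s\,(2s-3)}{(s-2)\,Qq}\leq\frac{s(s-2)}{s-1}+\frac1s<s-1.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{scalar}
Assume that $A$ is scalar, that $\dim\calW\leq n-2$, and that $\#\K\geq n$ or $n\geq 6$. Then $(A,\calU)$ is solvable.
\end{prop}

\begin{proof}
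We may assume that $A=I_n$ and $\dim\calW=n-2$. The characteristic $p$ of $\K$ divides $n$, and $\calW$ contains no non-zero scalar matrix.

\vskip 2mm
\noindent\textbf{Case 1.} $\#\K\geq n$.\\
Let $(B_2,\dots,B_{n-1})$ be a basis of $\calW$. For $G\in\GL_n$, put
$$\Delta(G):=\det\bigl(\tr(B_i\,GJ_n^kG^{-1})\bigr)_{2\leq i,k\leq n-1}.$$
This rational function is non-zero. Indeed, consider the subring of $\K$ generated by the entries of the $B_i$ and by the inverse of a minor that expresses the linear independence of $I_n,B_2,\dots,B_{n-1}$. Its quotient by a maximal ideal is a finite field, which we enlarge to have at least $n^2$ elements. Lemma \ref{nilpotent}, with $s=n$ and both fields equal to that one, shows that the reduction of $\Delta$ is non-zero.

As $\Delta$ is invariant under scaling, it is non-zero at some matrix of determinant $1$ over the algebraic closure of $\K$. Write this matrix as a product of transvections $I_n+z_lE_l$, where the $E_l$ are off-diagonal matrix units, and regard the $z_l$ as indeterminates. Then $\Delta$ becomes a non-zero polynomial over $\K$. The matrix that defines it has degree at most $2$ in $z_l$. Its coefficient of $z_l^2$ has rank at most $1$, because $Z\mapsto E_lZE_l$ has rank $1$. So $\Delta$ has degree at most $n-1$ in each $z_l$, and hence $\Delta(G)\neq 0$ for some $G\in\GL_n(\K)$.

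Put $N:=GJ_nG^{-1}$. Some matrix $X=N+\sum_{k\geq2}a_kN^k$ then lies in $\calW^\bot$. Its centralizer $\K[N]$ is orthogonal to $I_n$ and to no non-zero element of $\calW$. Principle (2) applies.

\vskip 2mm
\noindent\textbf{Case 2.} $q=\#\K<n$ and $n\geq 6$.\\
Then $n=pm$ with $m\geq 2$. Let $\LL$ be the extension of degree $m$, with $Q=q^m\geq p^2$ elements, and let $g:\K^n\to\LL^p$ be a random isomorphism. For $r\in\LL\setminus\K$, the probability that $r_g\in\calW^\bot$ is the mean of $\psi(\tr(Br_g))$ over $g$ and over $B\in\calW$. By Lemma \ref{character}, it is at most $q^{2-n}+2\eps_n\leq 3\eps_n$. This event depends only on the line spanned by $r$ in $\LL/\K$, and
$$3\eps_n\,\nu_{m-1}\leq\frac{3(q^{n-4}-1)}{q^{n-2}-q}<1.$$
We can therefore identify $\K^n$ with $\LL^p$ in such a way that $\LL I_p\cap\calW^\bot=\K I_p$.

Write $\tr_\LL$ for the trace of $\Mat_p(\LL)$. For $B\in\calW$, define $B^\LL\in\Mat_p(\LL)$ by
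$$\forall Z\in\Mat_p(\LL),\quad\tr(BZ)=\Tr\bigl(\tr_\LL(B^\LL Z)\bigr).$$
By the choice of $g$, the map $B\in\calW\mapsto\tr_\LL B^\LL$ has rank $m-1$. Its kernel $\calW_0$ thus has $q^{n-m-1}=Q^{p-1}/q$ elements. Let $\calW_1$ be a $\K$-linear complement of the $\LL$-scalar matrices in $\{B^\LL\mid B\in\calW_0\}$. Lemma \ref{nilpotent}, with $s=p$, provides a matrix $N$ such that the map
$$C\in\calW_1\longmapsto\bigl(\tr_\LL(CN^k)\bigr)_{1\leq k\leq p-1}\in\LL^{p-1}$$
is injective and does not take the value $(1,0,\dots,0)$.

We use orthogonality for the form $(C,Z)\mapsto\Tr(\tr_\LL(CZ))$. By duality, there is a matrix $X=\sum_{k\geq 1}a_kN^k$ orthogonal to $\calW_1$, with $a_k\in\LL$ and $\Tr a_1\neq 0$. Its centralizer in $\Mat_p(\LL)$ is $\LL[N]$, on which $\tr_\LL$ vanishes. So $I_p=[X,Y]$ for some $Y\in\Mat_p(\LL)$. By the injectivity above, we can add an element of $\LL[N]$ to $Y$ so as to make it orthogonal to $\calW_1$.

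Principle (1), applied over $\LL$, gives $\tr_\LL X=\tr_\LL Y=0$. Hence $X$ and $Y$ are also orthogonal to the $\LL$-scalar matrices, and so they lie in $\calW_0^\bot$. Finally, every linear form on $\calW$ that vanishes on $\calW_0$ equals $B\mapsto\Tr(r\tr_\LL B^\LL)$ for some $r\in\LL$. Subtracting suitable elements of $\LL I_p$ from $X$ and $Y$ therefore puts them in $\calW^\bot$, without changing their commutator.
\end{proof}

\subsection{Conclusion}

Consider a pair $(A,\calU)$ in one of the three situations of Section \ref{strategy}. If $A$ has rank $1$ or is scalar, the pair is solvable by Proposition \ref{rankone} or Proposition \ref{scalar}. Otherwise, Proposition \ref{infinite} applies in situation (a). In situations (b) and (c), Proposition \ref{shift} applies if $A-\lambda I_n$ has rank $1$ for some $\lambda\in\K^*$, and Proposition \ref{general} applies if not. Theorem \ref{main} follows.

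\end{document}
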